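\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\WW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{A Theorem of the Kernel for Mumford--Griffiths Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

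\begin{abstract}
Lewis and S.~Saito defined Mumford--Griffiths invariants on the graded pieces $\Gr_F^\nu\CH^r(X)$ of Saito's candidate for the Bloch--Beilinson filtration, and showed that their kernel can be uncountable. We prove, without assuming any conjecture, that these invariants are injective for very general surfaces of degree at least $5$ in $\PP^3$, and for abelian varieties with many moduli in an explicit range containing arbitrarily large $\nu$. As a consequence we determine the rational Chow ring of a very general abelian variety of dimension $g$ in codimension at most $g/2$, modulo $\bigcap_\nu F^\nu$. It is generated by divisors and embeds in arithmetic de Rham cohomology.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth complex projective variety, and write $\CH^r(X)$ for its Chow group in codimension $r$, always with rational coefficients. A divisor vanishes in this group as soon as its cohomology class and its Abel--Jacobi invariant vanish. Mumford \cite{Mu} showed that this fails for zero-cycles on a surface with $p_g>0$, and many finer invariants have been constructed since. They are mostly used to prove that a cycle is nonzero. This paper concerns the converse, which is the hard direction of Abel's theorem: when does the vanishing of the invariants force the vanishing of the cycle?

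We work with the filtration $F^\nu\CH^r(X)$ of S.~Saito \cite{Sa}, denoted $F_B^\nu$ in \cite{LS}. It is defined by algebraic correspondences alone, and it is the smallest filtration of Bloch--Beilinson type. Put
\[
D^r(X)=\bigcap_{\nu\ge0}F^\nu\CH^r(X).
\]
The existence of a separated filtration of Bloch--Beilinson type is thus equivalent to the following statement.

\begin{conjecture}[Bloch--Beilinson]\label{BB}
$D^r(X)=0$ for all $X$ and $r$.
\end{conjecture}

We neither prove nor assume this conjecture. Our object is the quotient $\CH^r(X)/D^r(X)$ and its graded pieces.

Starting from the cycle class $c:\CH^r(X)\to H^{2r}_{\DR}(X/\Qb)$ in arithmetic de Rham cohomology, Lewis and Saito \cite{LS} construct the \emph{Mumford--Griffiths invariant} and the \emph{de Rham invariant}
\[
\phi^{r,\nu}_X:\Gr^\nu_F\CH^r(X)\to\nabla J^{r,\nu}(X),\qquad
\phi^{r,\nu}_{X,\DR}:\Gr^\nu_F\CH^r(X)\to\nabla DR^{r,\nu}(X).
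\]
Here $\nabla DR^{r,\nu}(X)$ is the $\nu$-th cohomology of the Gauss--Manin complex $\Omega^\bullet_{\CC/\Qb}\otimes H^{2r-\nu}_{\DR}(X/\CC)$, and $\nabla J^{r,\nu}(X)$ is that of the $r$-th step of its Hodge filtration. The second map factors through the first, so $\phi_X^{r,\nu}$ is injective whenever $\phi^{r,\nu}_{X,\DR}$ is.

Asakura \cite{As2} found a nonzero cycle with trivial Mumford--Griffiths invariant. Lewis and Saito proved that the kernel is often uncountable, for instance for every abelian variety defined over $\Qb$ and all $2\le\nu\le r\le\dim X$. Such classes are captured by a second invariant, the Abel--Jacobi class of a spread. The expectation that the two kinds of invariants together suffice rests on the conjectural injectivity of Abel--Jacobi maps over $\Qb$; see \cite{As1,GG,Le,MSa2}.

For divisors, however, the second invariant is unnecessary when $X$ really varies. This is Manin's theorem of the kernel \cite{Ma,Ch}. We prove theorems of this kind for $\nu\ge2$. To our knowledge, injectivity was not previously known on any nonzero group $\Gr_F^\nu\CH^r(X)$ with $\nu\ge2$.

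For a complex abelian variety $A$ of dimension $g$, let $t(A)$ be the least transcendence degree over $\QQ$ of a field of definition of $A$, and put
\[
\delta(A)=\tfrac12g(g+1)-t(A).
\]
Thus $\delta(A)=0$ if $A$ is very general, for any type of polarization. Our first main result is the following.

\begin{theorem}\label{main}
Let $A$ be a complex abelian variety of dimension $g$ with a symmetric ample class $\theta$. Let $r,\nu\ge0$ satisfy
\[
|\,g-(2r-\nu)\,|\ \ge\ \nu+\delta(A).
\]
Then $\phi^{r,\nu}_{A,\DR}$ and $\phi_A^{r,\nu}$ are injective. Moreover $\Gr^\nu_F\CH^r(A)$ is spanned by the products $\theta^{r-\nu}\ell_1\cdots\ell_\nu$ with $\ell_i\in\mathrm{Pic}^0(A)$, and it is zero if $\nu>r$.
\end{theorem}

For zero-cycles the inequality holds when $2\nu+\delta(A)\le g$. If $2r+\delta(A)\le g$, it holds for every $\nu$, and we obtain the whole Chow group modulo $D^r(A)$.

\begin{corollary}\label{ring}
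Suppose that $2r+\delta(A)\le g$.
\begin{enumerate}
\item[(i)] The kernel of $c:\CH^r(A)\to H^{2r}_{\DR}(A/\Qb)$ is exactly $D^r(A)$.
\item[(ii)] Modulo $D^r(A)$, every cycle of codimension $r$ is a polynomial in divisors.
\end{enumerate}
\end{corollary}

\begin{remarks}
(1) Part (ii) proves, modulo $D^r(A)$, the expectation of Nori and Fakhruddin \cite{Fa} that the cycles of small codimension on a generic abelian variety come from divisors. The Ceresa cycle \cite{Ce}, with $g=3$ and $r=2$, shows that $g$ cannot be replaced by $g+1$ in the hypothesis of (ii).

(2) Since $c$ is multiplicative, part (i) also gives the relations: a polynomial in divisors lies in $D^r(A)$ if and only if the same polynomial in their arithmetic classes vanishes. Infinitesimal invariants of such products were recently used by Voisin \cite{Vo2} to show that $\ell^2\ne0$ for nontorsion $\ell\in\mathrm{Pic}^0(A)$, when $A$ is very general and $g\ge4$.

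(3) These groups are large. By \cite[Theorem 0.2]{LS}, $\Gr_F^\nu\CH^g(A)$ is infinite dimensional in Mumford's sense for $2\le\nu\le g$.
\end{remarks}

Our second main result concerns Mumford's original setting. It follows from a criterion for arbitrary surfaces, Theorem \ref{crit}.

\begin{theorem}\label{surf}
\begin{enumerate}
\item[(i)] Let $X\subset\PP^3$ be a surface of degree at least $5$ whose coefficients are algebraically independent over $\QQ$. Then $\phi^{2,2}_{X,\DR}$ and $\phi_X^{2,2}$ are injective, and the kernel of $c$ on $\CH^2(X)$ is $D^2(X)$.
\item[(ii)] For a very general polarized K3 surface or abelian surface, the kernels of $\phi^{2,2}_{X,\DR}$ and $\phi_X^{2,2}$ are at most countable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cons}
Let $(X,r)$ be as in Corollary \ref{ring} or Theorem \ref{surf}{\rm(i)}.
\begin{enumerate}
\item[(i)] Saito's filtration on $\CH^r(X)$ coincides with the filtration induced by the Leray filtration of $H^{2r}_{\DR}(X/\Qb)$.
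\item[(ii)] If $X$ has a model $X_K$ over a subfield $K\subset\CC$ finitely generated over $\Qb$, then the image of $\CH^r(X_K)$ in $\CH^r(X)/D^r(X)$ is finite dimensional.
\end{enumerate}
\end{corollary}

The filtration defined by arithmetic Hodge structures \cite{As1,MSa2} lies between the two filtrations in (i). So for these groups it agrees with Saito's, as is conjectured in general (see \cite[\S4]{As1}). Part (ii) is an analogue of the Lang--N\'eron theorem. If Conjecture \ref{BB} holds, our statements become statements about rational equivalence, and no further conjecture over number fields is needed.

We now describe the proof of Theorem \ref{main}. A cycle $z$ on $A$ spreads to a cycle $\xi$ on an abelian scheme over a variety $S$. To put $z$ in $F^{\nu+1}$, it suffices to reach it from a homologically trivial cycle through $\nu$ correspondences, each acting as zero on the appropriate cohomology group. A connectivity theorem in the style of Nori \cite{No} provides vanishing of cohomology over open varieties, whereas Saito's filtration admits only projective ones. If one compactifies, one must remove the cohomology of the boundary by algebraic projectors. This calls for the standard conjectures (compare \cite{GM} and the Appendix).

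We avoid compactifying. The boundary of the Satake compactification has codimension $g$, so the moduli space has projective linear sections of every dimension less than $g$. We pull back a flag of such sections to $S$. The map from $S$ to the moduli space may be badly behaved, and the resulting varieties may have cohomology in many degrees. We show nevertheless that the restriction from each of them to the next is zero in the degrees that matter (Theorem \ref{flag}). The proof combines the decomposition theorem with a vanishing theorem on all subvarieties of small codimension of the moduli space. The latter uses Nori's method, which Fakhruddin \cite{Fa} had already applied to generic abelian varieties. The use of general flags is inspired by \cite{Bei,dCM}.

For surfaces we do compactify, and construct the required projectors from the Lefschetz theorem on $(1,1)$-classes. For hypersurfaces of higher dimension we obtain only a conditional result, which is confined to the Appendix.

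\section{Notation}

\noindent(i) Smooth projective varieties may be disconnected. Cohomology is singular cohomology with rational coefficients unless stated otherwise, and Tate twists are omitted. A variety over $\Qb$ and its complexification are denoted by the same letter.

\medskip\noindent(ii) Let $U$ be an irreducible variety over $\Qb$. A point $\eta\in U(\CC)$ is \emph{generic} if it lies over the generic point of $U$. A \emph{spread} of $X$ is a smooth projective morphism $\cX\to U$ over $\Qb$, with $U$ smooth, affine and connected, together with a generic point $\eta$ and an isomorphism $\cX_\eta\simeq X$. The field $\CC$ is the filtered union of its smooth finitely generated $\Qb$-subalgebras. Hence finitely many cycles, correspondences and identities among them extend to a suitable spread.

\medskip\noindent(iii) A \emph{variation} is a polarizable variation of pure $\QQ$-Hodge structure admitting a lattice. It has \emph{level at most $w$} if all its Hodge types $(p,q)$ satisfy $|p-q|\le w$. Its local system is semisimple \cite[II, 4.2.6]{De1}. We write $\WW^p$ for the $p$-th Hodge graded piece of a variation $\WW$.

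\medskip\noindent(iv) Let $h:\cX\to T$ be smooth and projective, with $T$ smooth. Let $p$ be an idempotent relative self-correspondence which kills $R^jh_*\QQ$ for $j\ne m$ and has image $\VV$ on $R^mh_*\QQ$. Then $p$ cuts out the summand $\VV[-m]$ of $Rh_*\QQ$, so
\[
p\,H^{m+i}(\cX)=H^i(T,\VV).
\]
This identification is compatible with pull-back and proper push-forward in $T$.

\section{Saito's filtration and spreads}

The filtration $F$ is recalled in \cite[Definitions 2.1 and 2.4]{LS}. It has the following properties.
\begin{enumerate}
\item[(F1)] $F^0\CH^r(X)=\CH^r(X)$, and $F^1\CH^r(X)$ consists of the homologically trivial classes.
\item[(F2)] Correspondences preserve $F^\nu$.
\item[(F3)] Let $\Gamma$ be a correspondence inducing $\CH^s(Y)\to\CH^r(X)$. If it induces the zero map $H^{2s-\nu}(Y)\to H^{2r-\nu}(X)$, then $\Gamma F^\nu\CH^s(Y)\subset F^{\nu+1}\CH^r(X)$.
\end{enumerate}
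In fact $F^{\nu+1}$ is defined as the sum of all the images occurring in (F3).

The group $H^{2r}_{\DR}(X/\Qb)=\mathbb H^{2r}(X,\Omega^\bullet_{X/\Qb})$ has a finite Leray filtration $L$, with $\Gr_L^\nu=\nabla DR^{r,\nu}(X)$. Correspondences act on this group compatibly with $c$ and $L$. Their action on $\Gr^\nu_L$ is induced by their action on $H^{2r-\nu}_{\DR}(X/\CC)$. One has $c(F^\nu)\subset L^\nu$, and $\phi^{r,\nu}_{X,\DR}$ is the induced map on graded pieces. For all this see \cite[\S3]{LS}. In particular $c$ kills $D^r(X)$.

\begin{lemma}\label{spread}
Let $p$ be an idempotent self-correspondence of $X$ which kills $H^j(X)$ for $j\ne2r-\nu$. Let $z=pz\in F^\nu\CH^r(X)$ have trivial de Rham invariant. Then $z$ extends, on some spread $\cX\to U$, to a cycle $\xi$ whose class in $H^{2r}(\cX)$ is zero.
\end{lemma}

\begin{proof}
The idempotent $p$ kills $\Gr^i_L$ for $i>\nu$, hence kills $L^{\nu+1}$. Since $c(z)\in L^{\nu+1}$, we get $c(z)=p\,c(z)=0$. Now $H^{2r}_{\DR}(X/\Qb)$ is the direct limit, over all spreads, of the algebraic de Rham groups $H^{2r}_{\DR}(\cX/\Qb)$. So the de Rham class of an extension $\xi$ vanishes on some spread. By Grothendieck's comparison theorem, so does its singular class.
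\end{proof}

\begin{lemma}\label{generic}
Let $\cX\to S$ be smooth and projective over $\Qb$, with $S$ smooth and connected, and let $\xi\in\CH^r(\cX)$ be defined over $\Qb$. If $\xi_\eta\in F^\nu$ for one generic point $\eta\in S(\CC)$, then the same holds for every generic point.
\end{lemma}

\begin{proof}
Any two generic points are conjugate under $\mathrm{Aut}(\CC/\Qb)$. The condition on $\Gamma$ in (F3) can be tested in algebraic de Rham cohomology, so it is invariant under conjugation. By induction on $\nu$, so is $F^\nu$.
\end{proof}

\section{Vanishing on subvarieties of the moduli space}

The following lemma is Nori's argument \cite{No}.

\begin{lemma}\label{nori}
Let $\WW$ be a variation of weight $\lambda$ on a smooth quasiprojective variety $Z$, and let $u,p$ be integers with $2p<u+\lambda$. Suppose that for all $x\in Z$ and all $p'>p$ the complex
\[
\WW_x^{p'}\to\Omega^1_{Z,x}\otimes\WW_x^{p'-1}\to\Omega^2_{Z,x}\otimes\WW_x^{p'-2}\to\cdots
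\]
of fibres at $x$, starting in degree $0$, is exact in degrees $\le u$. Then $H^u(Z,\WW)=0$.
\end{lemma}

\begin{proof}
By \cite{MSa1}, $H=H^u(Z,\WW)$ carries a mixed Hodge structure of weights $\ge u+\lambda$. Its Hodge filtration is computed by a filtered complex on a compactification of $Z$, which restricts on $Z$ to the filtered de Rham complex of $\WW$. So the step $p+1$ of the Hodge filtration of $H$ lies in the image of $\mathbb H^u(Z^{\mathrm{an}},\mathcal K)$, where $\mathcal K$ is the step $p+1$ of that de Rham complex.

By hypothesis the graded pieces of $\mathcal K$ are exact in degrees $\le u$. Hence so is $\mathcal K$, and this hypercohomology group vanishes. By Hodge symmetry all Hodge types $(a,b)$ of $H$ satisfy $a,b\le p$. Thus the weights of $H$ are at most $2p<u+\lambda$, and $H=0$.
\end{proof}

Let $M$ be the fine moduli space over $\Qb$ of principally polarized abelian varieties of dimension $g$ with symplectic level $3$ structure. It is smooth and connected, of dimension $N=g(g+1)/2$. Let $\cA\to M$ be the universal family. In this section and the next we fix an integer $1\le m\le g$, and denote by $\VV$ the variation given by the primitive cohomology of degree $m$. Its pull-backs are also denoted by $\VV$.

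Fix $x\in M(\CC)$ and put $V=\VV_x\otimes\CC=\bigoplus_qV^q$, where $V^q$ has type $(q,m-q)$. This is the irreducible representation of $\mathfrak{sp}_{2g}$ with highest weight $\omega=(1^m,0^{g-m})$. The tangent space $T_xM$ is the abelian nilradical
\[
\mathfrak n=\mathrm{Sym}^2H^{0,1}\subset\mathrm{Hom}(H^{1,0},H^{0,1})
\]
of a Siegel parabolic subalgebra. The infinitesimal variation of Hodge structure is the action of $\mathfrak n$ on $V$. For a subspace $E\subset\mathfrak n$, let $K^i_q(E)$ be the cohomology of
\[
\textstyle\bigwedge^{i-1}E^\vee\otimes V^{q+1}\to\bigwedge^iE^\vee\otimes V^q\to\bigwedge^{i+1}E^\vee\otimes V^{q-1}.
\]

\begin{lemma}\label{koszul}
If $q\ge1$ and $i+\operatorname{codim}E\le g-m$, then $K^i_q(E)=0$.
\end{lemma}

\begin{proof}
First let $E=\mathfrak n$. Choose coordinates so that the weights of $H^{0,1}$ are $e_1,\dots,e_g$. The roots of $\mathfrak n$ are then the $e_a+e_b$ with $a\le b$, and $\rho=(g,g-1,\dots,1)$. By Kostant's theorem \cite[Theorem 5.14]{Ko}, $H^i(\mathfrak n,V)=\bigoplus_qK^i_q(\mathfrak n)$ is the sum of the irreducible $\mathfrak{gl}_g$-modules with highest weights $w(\omega+\rho)-\rho$. Here $w$ runs over the signed permutations of length $i$ for which $w\rho$ is decreasing.

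Such a $w$ is determined by the set $I\subset\{1,\dots,g\}$ of coordinates whose sign it changes, and its length is
\[
i=\sum_{j\in I}(g+1-j).
\]
The coordinates of $w(\omega+\rho)-\rho$ add up to $m-2\,|I\cap[1,m]|-2i$. Those of a weight of $\bigwedge^i\mathfrak n^\vee\otimes V^q$ add up to $m-2q-2i$. So $w$ contributes to $q=|I\cap[1,m]|$. If $q\ge1$, then $I$ contains some $j\le m$, and $i\ge g+1-m$. This settles the case $E=\mathfrak n$.

Now argue by induction on the codimension. Write $E'=E\oplus\CC y\subset\mathfrak n$. Restriction of cochains from $E'$ to $E$ is surjective, and its kernel is the complex for $E$ shifted by one. This gives an exact sequence
\[
K^i_{q+1}(E)\xrightarrow{\ y\ }K^i_q(E)\to K^{i+1}_q(E').
\]
By induction the last term vanishes for all $q\ge1$. Since $K^i_q(E)=0$ for $q>m$, descending induction on $q$ finishes the proof.
\end{proof}

\begin{proposition}\label{vanish}
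Let $Z\subset M$ be a smooth connected locally closed complex subvariety, and let $\LL$ be a variation on $Z$ of level at most $w$. If
\[
u+\operatorname{codim}Z\le g-m\quad\text{and}\quad u+w<m,
\]
then $H^u(Z,\LL\otimes\VV)=0$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the weight of $\LL\neq0$ and $p_0$ its largest Hodge index, so that $2p_0\le\lambda+w$. We apply Lemma \ref{nori} to $\LL\otimes\VV$ with $p=u+p_0$. The required inequality holds, since $2p\le2u+\lambda+w<u+\lambda+m$.

Let $p'>p$ and $E=T_xZ$. Filter the complex of Lemma \ref{nori} by the Hodge index of $\LL$. The graded pieces are the complexes
\[
\textstyle\LL_x^a\otimes\bigwedge^\bullet E^\vee\otimes V^{p'-a-\bullet},\qquad a\le p_0,
\]
whose differentials come from $V$ alone. In degree $i\le u$ we have $p'-a-i\ge1$. So these complexes are exact in such degrees by Lemma \ref{koszul}.
\end{proof}

\section{Restriction to projective linear sections}

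Embed the Satake compactification of $M$ in a projective space. Given hyperplanes $H_1,\dots,H_N$, put
\[
M_d=M\cap H_1\cap\dots\cap H_{N-d}.
\]
For general hyperplanes $M_d$ is smooth of dimension $d$. It is \emph{projective} for $d<g$, because the boundary has codimension $g$.

Let $T$ be a smooth complex variety and $f:T\to M$ a projective morphism, not necessarily surjective. Put $T_d=f^{-1}(M_d)$. By Bertini's theorem, for general hyperplanes $T_d$ is smooth, and it is projective for $d<g$.

\begin{theorem}\label{flag}
For $(H_1,\dots,H_N)$ in a dense Zariski open set, and for all $i<m$, the following restriction maps are zero:
\begin{enumerate}
\item[(i)] $H^i(T,\VV)\to H^i(T_d,\VV)$, for $0\le d\le g-m$;
\item[(ii)] $H^i(T_{d+1},\VV)\to H^i(T_d,\VV)$, for $0\le d<g-m$.
\end{enumerate}
\end{theorem}

We may assume that $T$ is connected, of dimension $n$. By the decomposition theorem \cite[6.2.5]{BBD},
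\[
K:=Rf_*\QQ_T\simeq\bigoplus_bQ_b[-b],
\]
where each $Q_b[N]$ is a perverse sheaf on $M$. The key point is the following.

\begin{lemma}\label{perverse}
If $t\le g-m$ and $b+t<m$, then $H^t(M,Q_b\otimes\VV)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{flag}, assuming Lemma \ref{perverse}]
Proper base change gives decompositions
\[
H^i(T,\VV)=\bigoplus_{b+t=i}H^t(M,Q_b\otimes\VV),\qquad
H^i(T_d,\VV)=\bigoplus_{b+t=i}H^t(M_d,Q_b\otimes\VV),
\]
which are compatible with restriction. Fix $b,t$ with $b+t<m$, and let $d\le g-m$. We claim that
\begin{equation}\label{middle}
H^t(M_d,Q_b\otimes\VV)=0\qquad\text{if }t\ne d.
\end{equation}

We use the Lefschetz theorem for general hyperplane sections of a quasiprojective variety, with perverse coefficients (\cite[Lemma 3.3]{Bei}, \cite[\S5]{dCM}). Applied $N-d$ times, it shows that $(Q_b\otimes\VV)|_{M_d}[d]$ is perverse, and that
\[
H^t(M,Q_b\otimes\VV)\xrightarrow{\ \sim\ }H^t(M_d,Q_b\otimes\VV)\qquad\text{for }t<d.
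\]
Together with Lemma \ref{perverse}, this proves \eqref{middle} for $t<d$.

Next, $M_d$ is projective since $m\ge1$. Up to a shift, the perverse sheaf above is a direct summand of the direct image of the constant sheaf on the smooth projective variety $\cA\times_MT_d$. So it satisfies the hard Lefschetz theorem \cite[6.2.10]{BBD}. For $t>d$ this gives
\[
H^t(M_d,Q_b\otimes\VV)\simeq H^{2d-t}(M_d,Q_b\otimes\VV).
\]
As $2d-t<d$ and $b+2d-t<b+t<m$, the right side vanishes by the case already treated. This proves \eqref{middle}.

Now consider either restriction map on the summand indexed by $(b,t)$. If $t\ne d$, its target is zero by \eqref{middle}. If $t=d$, its source is zero: by Lemma \ref{perverse} in case (i), and by \eqref{middle} for $d+1$ in case (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{perverse}]
By noetherian induction, stratify $M$ by smooth connected subvarieties $i_Z:Z\hookrightarrow M$ with two properties. First, each $R^jf_*\QQ|_Z$ is a local system underlying a graded polarizable variation of mixed Hodge structure, with fibres $H^j(f^{-1}(x))$. Second, the fibres of $f$ over $Z$ have dimension at most $n_Z:=n-\dim Z$.

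The Verdier dual of $K$ is $K[2n]$. Therefore
\[
\cH^w(i_Z^!K)\simeq\big(R^{2n_Z-w}f_*\QQ|_Z\big)^\vee .
\]
For a variety of dimension at most $n_Z$, the Hodge types $(p,q)$ of $H^{2n_Z-w}$ satisfy $n_Z-w\le p,q\le n_Z$ \cite[III, 8.2.4]{De1}. So $\cH^w(i_Z^!K)$ is a successive extension of local systems underlying variations of level at most $w$. By semisimplicity, each of its irreducible constituents is a direct summand of the local system of such a variation.

By d\'evissage along the strata, it suffices to prove that
\begin{equation}\label{strata}
H^u\big(Z,\cH^a(i_Z^!Q_b)\otimes\VV\big)=0\qquad\text{whenever }u+a=t.
\end{equation}
Since $Q_b[N]$ is perverse, $\cH^a(i_Z^!Q_b)=0$ for $a<\operatorname{codim}Z$. We may therefore assume that
\[
u+\operatorname{codim}Z\le t\le g-m.
\]
Further, $\cH^a(i_Z^!Q_b)$ is a direct summand of $\cH^w(i_Z^!K)$ with $w=a+b$, and $u+w=b+t<m$. Proposition \ref{vanish} gives the vanishing for each irreducible constituent of $\cH^a(i_Z^!Q_b)$, and \eqref{strata} follows.
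\end{proof}

\section{Capturing all classes on abelian varieties}

Any polarization is the pull-back of a principal polarization by an isogeny. Isogenies preserve $\delta$, the filtered groups $\CH^r$, and the invariants. So in Theorem \ref{main} we may assume that $A$ is a fibre of $\cA\to M$, with its principal polarization. The Zariski closure over $\Qb$ of the corresponding point of $M$ has codimension $\delta=\delta(A)$.

By Deninger--Murre \cite{DM} and K\"unnemann \cite{Ku}, for $0\le m\le g$ there is an idempotent relative correspondence $p_m$ on $\cA/M$ which acts on the cohomology of the fibres as the projector onto the primitive part of $H^m$. These idempotents give a Lefschetz decomposition of the Chow motive. Writing $P^s_m=p_m\CH^s(A)$, we have
\begin{equation}\label{lef}
\CH^r(A)=\bigoplus_{0\le m\le g}\ \bigoplus_{0\le a\le g-m}\theta^a\cdot P^{r-a}_m ,
\end{equation}
and the resulting maps $\CH^r(A)\to P^{r-a}_m$ are induced by correspondences.

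The group $P^s_m$ lies in Beauville's eigenspace $\CH^s_{(2s-m)}(A)$. By \cite{Be} it is zero if $s>m$, and $\CH^s_{(s)}(A)$ is spanned by products of $s$ elements of $\mathrm{Pic}^0(A)$. (The latter holds because the Fourier transform of a point is the exponential of an element of $\mathrm{Pic}^0$.)

\begin{proposition}\label{key}
Let $m\ge1$ and $0\le\nu\le m$, with $m+\nu=2s$ and $m+\nu+\delta\le g$. Let $z\in P^s_m\cap F^\nu$. If $\nu=m$, assume that $z$ has trivial de Rham invariant. Then $z\in F^{\nu+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the spread.} Choose a spread of $A$ of the form $\cA_U=\cA\times_MU$ to which $z$ extends. If $\nu=m$, we arrange by Lemma \ref{spread} that the extension has trivial cohomology class.

By resolution of singularities, $U$ is open in a smooth connected $\Qb$-variety $S$ with a projective morphism $f:S\to M$ extending $U\to M$, such that $S\setminus U=\bigcup_\alpha D_\alpha$ is a simple normal crossing divisor. The image of $f$ has codimension $\delta$. Extend our cycle to $\cA_S$ and apply $p_m$. We obtain $\xi=p_m\xi\in\CH^s(\cA_S)$, defined over $\Qb$, with $\xi_\eta=z$. By \S1(iv) its class lies in
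\[
p_mH^{2s}(\cA_S)=H^\nu(S,\VV).
\]

\emph{Step 2: the flag.} Choose hyperplanes so that Theorem \ref{flag} applies to $S$ and to every $D_\alpha$, and so that the sections $S_d$ meet the $D_\alpha$ transversally. This is a dense open condition.

We can arrange in addition that $S_\delta$ contains a generic point $\eta'$ of $S$. Indeed, consider the variety of tuples $(y,H_1,\dots,H_N)$ with $y\in S$ and $f(y)\in H_1\cap\dots\cap H_{N-\delta}$. It is irreducible and dominates $S$. It also dominates the space of tuples of hyperplanes, because $\dim f(S)=N-\delta$. So the points $y$ which lie on $S_\delta$ for some admissible choice of hyperplanes contain a dense open subset of $S$, and hence a generic point.

For $0\le j\le\nu$, let $\xi_j$ be the restriction of $\xi$ to
\[
Y_j=\cA\times_MS_{\delta+j}.
\]
These varieties are smooth and projective, since $\delta+\nu\le g-m<g$.

\emph{Step 3: $\xi_\nu$ is homologically trivial.} If $\nu<m$, this is Theorem \ref{flag}(i) with $i=\nu$ and $d=\delta+\nu$.

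Let $\nu=m$. The class of $\xi$ has weight $2s$ and vanishes on $\cA_U$. By strictness of the weight filtration, it comes from the weight $2s$ part of the cohomology with supports in $\bigcup_\alpha\cA_{D_\alpha}$. Multiple intersections of the components contribute only higher weights there. So the class of $\xi$ is a sum of Gysin images of classes in the groups $H^{2s-2}(\cA_{D_\alpha})$. Applying $p_m$, we may take these classes to be elements $\beta_\alpha\in H^{\nu-2}(D_\alpha,\VV)$.

By transversality, the class of $\xi_\nu$ is the sum of the Gysin images of the restrictions of the $\beta_\alpha$ to $(D_\alpha)_{\delta+\nu}$. These restrictions vanish by Theorem \ref{flag}(i) for $D_\alpha$, as $\nu-2<m$.

\emph{Step 4: descending the flag.} We claim that
\[
\xi_j\in F^{\nu-j+1}\CH^s(Y_j)\qquad(0\le j\le\nu).
\]
For $j=\nu$ this is Step 3 and (F1). Let $j<\nu$ and suppose that $\xi_{j+1}\in F^{\nu-j}$. Let $\Gamma$ be the correspondence from $Y_{j+1}$ to $Y_j$ given by $p_m$ followed by restriction, so that $\xi_j=\Gamma\xi_{j+1}$. In cohomological degree $2s-(\nu-j)=m+j$, the action of $\Gamma$ factors through
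\[
H^j(S_{\delta+j+1},\VV)\to H^j(S_{\delta+j},\VV).
\]
This map is zero by Theorem \ref{flag}(ii), since $j<m$ and $\delta+j<g-m$. By (F3), $\xi_j\in F^{\nu-j+1}$, which proves the claim.

Thus $\xi_0\in F^{\nu+1}$. Restricting to the fibre over $\eta'\in S_\delta$, we get $\xi_{\eta'}\in F^{\nu+1}$. By Lemma \ref{generic}, $z=\xi_\eta\in F^{\nu+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in F^\nu\CH^r(A)$, and write $z=\sum\theta^az_{m,a}$ as in \eqref{lef}. Each $z_{m,a}$ is the image of $z$ under a correspondence. So it lies in $F^\nu$, and it has trivial de Rham invariant if $z$ does. Put $s=r-a$.

If $2s-\nu\ne m$, then $p_m$ kills $H^{2s-\nu}(A)$, and $z_{m,a}\in F^{\nu+1}$ by (F3). Suppose that $2s-\nu=m$. Then $m+2a=2r-\nu$ with $0\le a\le g-m$, whence
\[
m\le g-|g-(2r-\nu)|\le g-\nu-\delta .
\]
If $m<\nu$, then $s>m$ and $z_{m,a}=0$. If $m>\nu$, then $z_{m,a}\in F^{\nu+1}$ by Proposition \ref{key}.

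There remains only the term with $m=s=\nu$ and $a=r-\nu$, which is absent if $\nu>r$. The cycle $z_{\nu,r-\nu}$ is a linear combination of products of $\nu$ elements of $\mathrm{Pic}^0(A)$. This proves the second assertion. If $z$ has trivial de Rham invariant and $\nu\ge1$, then this last term lies in $F^{\nu+1}$ by Proposition \ref{key}, and hence so does $z$. For $\nu=0$, injectivity is (F1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ring}]
Theorem \ref{main} applies for all $\nu$. If $c(z)=0$, it gives $z\in F^\nu$ for every $\nu$ by induction, which proves (i). It also gives $F^{r+1}\CH^r(A)=D^r(A)$, and shows that the finitely many remaining graded pieces are spanned by products of divisors. This proves (ii).
\end{proof}

\section{Zero-cycles on surfaces}

Let $X$ be a smooth connected complex projective surface, and let $\pi$ be its transcendental Chow--K\"unneth projector \cite{KMP}. It acts on $H^*(X)$ as the projector onto the transcendental part of $H^2(X)$. It acts as the identity on the Albanese kernel, which contains $F^2\CH^2(X)$ by \cite[Proposition 2.5]{LS}.

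We consider only spreads $\cX\to U$ to which $\pi$ extends as an idempotent, and write $\TT$ for the variation which it cuts out. By \S1(iv), $\pi H^{2+i}(\cX)=H^i(U,\TT)$. A \emph{variation of weight one} will mean one with Hodge types $(1,0)$ and $(0,1)$.

\begin{theorem}\label{crit}
\begin{enumerate}
\item[(i)] If $H^1(U,\TT)=0$ for every spread, then $\phi^{2,2}_{X,\DR}$ is injective.
\item[(ii)] Suppose that, for every spread, the local system $\TT$ has no irreducible constituent in common with a variation of weight one. Then the kernel of $\phi^{2,2}_{X,\DR}$ is at most countable.
\end{enumerate}
\end{theorem}

We first set up the compactification; the dimension of $X$ plays no role here. Let $Y$ be a smooth projective compactification of $\cX$ with simple normal crossing boundary. Let $\iota:\widetilde D\to Y$ be the map from the disjoint union of the boundary components. By \cite{De1},
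\[
B^i:=\ker\big(H^i(Y)\to H^i(\cX)\big)=\iota_*H^{i-2}(\widetilde D).
\]
Let $\Gamma$ be a cycle on $\cX\times\cX$ whose support is proper over the second factor. Then $\Gamma$ acts on the Chow groups and the cohomology of $\cX$. Its support is closed in $Y\times\cX$, so its closure $\overline\Gamma$ in $Y\times Y$ satisfies
\begin{equation}\label{closure}
(\overline\Gamma\alpha)|_{\cX}=\Gamma(\alpha|_{\cX})
\end{equation}
for cycles and for cohomology classes $\alpha$ on $Y$. This applies to $\pi$, and to pull-back by any morphism $\cX\to\cX$.

The next argument is of the kind used by Lieberman \cite{Li}.

\begin{lemma}\label{boundary}
Suppose that $n=\dim Y\ge3$. There is a correspondence $\beta$ from $Y$ to $\widetilde D$ such that $e=1-\iota_*\beta$ kills $B^3$.
\end{lemma}

\begin{proof}
Let $h$ be the class of a smooth hyperplane section $H\subset Y$. Put $D'=\widetilde D\sqcup H$, and let $B'\subset H^3(Y)$ be the image of $H^1(D')$. Then $B'$ contains $B^3$ and $h\,H^1(Y)$. So it is the direct sum of $h\,H^1(Y)$ and a Hodge substructure of the primitive cohomology. These summands are orthogonal for the form $\int_Yx\,y\,h^{n-3}$. By the Hodge--Riemann relations, this form is nondegenerate on each of them, hence on $B'$.

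Let $C$ be the disjoint union of smooth complete intersection curves, one in each component of $D'$. By semisimplicity, the injection $H^1(D')\to H^1(C)$ has a retraction of Hodge structures. By the Lefschetz $(1,1)$ theorem, any morphism of Hodge structures from $H^1(C)$ to $H^1$ of a smooth projective variety is algebraic. We thus obtain a correspondence $\gamma$ mapping $H^1(C)$ onto $B'$. Nondegeneracy shows that
\[
{}^t\gamma\circ h^{n-3}:H^3(Y)\to H^1(C)
\]
is injective on $B'$. By semisimplicity again, there is a morphism of Hodge structures $\epsilon:H^1(C)\to H^1(\widetilde D)$ such that $\iota_*\circ\epsilon\circ{}^t\gamma\circ h^{n-3}$ is the identity on $B^3$. As $\epsilon$ is algebraic, we can take $\beta=\epsilon\circ{}^t\gamma\circ h^{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
In both cases $H^0(U,\TT)=0$ for every spread. In case (i), this group is a summand of $H^1(U\times\mathbb G_m,\TT)$. In case (ii), the trivial local system occurs in a constant variation of weight one.

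Let $z\in F^2\CH^2(X)$ have trivial de Rham invariant. By Lemma \ref{spread} it extends to a homologically trivial cycle $\xi=\pi\xi$ on a spread $\cX\to U$. This persists on larger spreads, and we may assume that $\dim U\ge1$.

Choose $Y$ as above. The class of an extension of $\xi$ to $Y$ is a Hodge class in $B^4$. By semisimplicity and the Lefschetz $(1,1)$ theorem, it is the image of a divisor class on $\widetilde D$. Subtracting this divisor, we obtain an extension $\zeta\in F^1\CH^2(Y)$ of $\xi$.

Let $\rho$ be the correspondence from $Y$ to $X$ given by restriction to $\cX_\eta=X$ followed by $\pi$. It kills $H^2(Y)$, because the image of this group lies in $H^0(U,\TT)$. Also $\rho e=\rho$ on Chow groups, because $X$ does not meet the boundary. Applying (F3) first to $e\Gamma$ and then to $\rho$, we find that for any self-correspondence $\Gamma$ of $Y$ of degree zero,
\begin{equation}\label{two}
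\Gamma H^3(Y)\subset B^3\quad\Longrightarrow\quad\rho\Gamma\zeta=\rho e\Gamma\zeta\in F^3\CH^2(X).
\end{equation}

(i) We have $\pi H^3(\cX)=H^1(U,\TT)=0$. By \eqref{closure} we may take $\Gamma=\overline\pi$ in \eqref{two}, and then $\rho\Gamma\zeta=z$. Thus $z\in F^3$.

(ii) Fix a countable algebraically closed field $K\subset\CC$ over which $X$ and $\pi$ are defined. It suffices to show that $z$ is congruent modulo $F^3$ to a cycle defined over $K$, since there are only countably many such cycles.

Before choosing $Y$, we enlarge the spread. The subalgebra of $\CC$ generated by $K$ and $\mathcal O(U)$ becomes smooth over $K$ after inverting an element. Its spectrum is geometrically connected and has a $K$-point. Descending to a smooth finitely generated $\Qb$-subalgebra $\mathcal O(U_0)\subset K$, we may assume the following. The pair $(\cX,\pi)$ is pulled back from $U_0$ by a smooth morphism $q:U\to U_0$, which has connected fibres and a section $\sigma$.

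After shrinking $U_0$, the morphism $q$ has a relative normal crossing compactification. Then $R^1q_*\QQ$ is an extension of a local system with finite monodromy by a variation of weight one. A local system with finite monodromy also occurs in a variation of weight one, as one sees by tensoring it with $H^1$ of an elliptic curve. Since $\TT$ is self-dual, the hypothesis gives $H^0(U_0,R^1q_*\QQ\otimes\TT)=0$. By the Leray spectral sequence,
\[
H^1(U,\TT)=q^*H^1(U_0,\TT).
\]

Let $\tau:\cX\to\cX$ be induced by $\sigma q:U\to U$. Then $\tau^*$ is the identity on $\pi H^3(\cX)$. So \eqref{two} applies to $\Gamma=(1-\overline{\tau^*})\,\overline\pi$. We obtain $z-z_0\in F^3$, where $z_0$ is the restriction of $\xi$ to the fibre over $\sigma q(\eta)\in U(K)$. This cycle is defined over $K$.
\end{proof}

\section{Examples and consequences}

\begin{proof}[Proof of Theorem \ref{surf}]
(i) Let $d\ge5$ be the degree. We verify the hypothesis of Theorem \ref{crit}(i). For a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index, so pull-back on $H^1(-,\TT)$ is injective. We may therefore assume that $\cX$ is pulled back from the universal family by a smooth morphism from $U$ to the space $P_d$ of forms of degree $d$. Since $\TT$ is a summand of the primitive cohomology $\WW$, it suffices to show that $H^1(U,\WW)=0$. We use Lemma \ref{nori} with $u=p=1$ and $\lambda=2$.

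Fix $x\in U$. Let $R=P/J$ be the Jacobian ring of the fibre, where $P=\bigoplus_aP_a$ is the polynomial ring, and put $E=T_xU$. By Griffiths' description \cite[Chapter 6]{Vo1}, we have
\[
\WW_x^2=R_{d-4},\qquad\WW_x^1=R_{2d-4},\qquad\WW_x^0=R_{3d-4},
\]
and $R_{4d-4}=0$. Up to nonzero constants, $E$ acts by multiplication through the surjection $E\to P_d$. After dualizing, the hypothesis of Lemma \ref{nori} says that
\[
\textstyle\bigwedge^2E\otimes R_a\to E\otimes R_{a+d}\to R_{a+2d}\to0
\]
is exact for $a=d-4$ and $a=2d-4$. This holds for every $a\ge1$ by the symmetrizer lemma \cite{DG}, whose proof we recall.

Since $P_d\otimes R_a\to R_{a+d}$ is surjective, the kernel of $E\to P_d$ contributes no homology, and we may take $E=P_d$. Since $P_dJ_{a+d}=J_{a+2d}$, we may replace $R$ by $P$. The complex then splits according to the monomials $\mu$ of degree $a+2d$. The part indexed by $\mu$ is the augmented chain complex of a graph. Its vertices are the monomials of degree $d$ dividing $\mu$, and two vertices are joined when their product divides $\mu$. This graph is a quotient of the graph of $d$-element subsets of a set with $a+2d$ elements, in which disjoint subsets are joined. The latter is connected for $a\ge1$, since two subsets differing in one element have a common neighbour. This proves exactness.

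Hence $\phi^{2,2}_{X,\DR}$ is injective. By \cite[Proposition 2.7]{LS}, $\Gr_F^\nu\CH^2(X)=0$ for $\nu\ne0,2$. It follows that $\ker c=D^2(X)$.

(ii) Take $X$ with generic moduli point over $\Qb$. For every spread, the monodromy group has finite index in that of a universal family. Its Zariski closure therefore contains the special orthogonal group of the transcendental cohomology, which has rank $21$ or $5$. Thus $\TT_\CC$ is irreducible, with three nonzero Hodge components.

By \cite[Proposition 1.13]{De2}, an irreducible constituent of a polarizable complex variation carries such a variation, unique up to a shift of the indices, and the isotypic decomposition respects the Hodge structures. So $\TT_\CC$ cannot occur in a variation of weight one, and Theorem \ref{crit}(ii) applies.
\end{proof}

We do not know whether the kernels in Theorem \ref{surf}(ii) are nonzero.

\begin{proof}[Proof of Corollary \ref{cons}]
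(i) In these cases $\phi^{r,\nu}_{X,\DR}$ is injective for all $\nu$. This means that $F^\nu\cap c^{-1}(L^{\nu+1})=F^{\nu+1}$. By induction, $F^\nu=c^{-1}(L^\nu)$.

(ii) Fix a spread $\cX\to U$ with $\Qb(U)=K$ and generic fibre $X_K$. The map $\CH^r(\cX)\to\CH^r(X_K)$ is surjective, where cycles on $\cX$ are taken over $\Qb$. A cycle which is homologically trivial on $\cX$ restricts to an element of $\ker c=D^r(X)$. So the image in question is a subquotient of the finite dimensional space $H^{2r}(\cX)$.
\end{proof}

\appendix
\section{Hypersurfaces of higher dimension}

A family of hypersurfaces over a general projective linear section of the parameter space has singular fibres. So the method of \S5 does not apply to it. The method of \S6 does apply once Lemma \ref{boundary} is available in all degrees. The following statement is conditional, and is not used elsewhere in the paper. Arguments combining Nori's theorem with conjectures on cycles go back to \cite{No,GM}.

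\begin{proposition}
Assume the standard conjecture of Lefschetz type for all smooth complex projective varieties. Let $n\ge2$, and let $X\subset\PP^{n+1}$ be a hypersurface of sufficiently large degree with algebraically independent coefficients. Let $h$ be the hyperplane class. Then $\CH^r(X)=\QQ h^r\oplus D^r(X)$ for $r<n$, and $\phi^{n,n}_{X,\DR}$ is injective.
\end{proposition}

\begin{proof}
Let
\[
\pi=\Delta_X-\frac1{\deg X}\sum_{i=0}^nh^i\times h^{n-i}
\]
be the primitive projector, so that $\CH^r(X)=\QQ h^r\oplus\pi\CH^r(X)$. Let $z=\pi z\in\CH^r(X)$. If $r=n$, suppose that $z\in F^n$ has trivial de Rham invariant. We show that $z\in D^r(X)$.

Extend $z$ to $\xi=\pi\xi$ on a spread whose base is smooth over the space of forms. Nori's connectivity theorem \cite{No} says that $H^i(\PP^{n+1}\times U)\to H^i(\cX)$ is bijective for $i<2n$. Hence $\pi H^i(\cX)=0$ for $i<2n$. Using Lemma \ref{spread} when $r=n$, we may thus assume that $\xi$ is homologically trivial.

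Under our assumption, homological motives form a semisimple abelian category \cite{Kl,Ja}. In the notation of \S6, there is then a correspondence $\beta$ with $\iota_*\beta\iota_*=\iota_*$ in cohomology. So $e=1-\iota_*\beta$ kills every $B^i$.

Let $\zeta$ be any extension of $\xi$ to $Y$. By \eqref{closure}, $\Gamma=e\overline\pi$ kills the class of $\zeta$, and kills $H^i(Y)$ for $i<2n$. By (F1) and (F3), $\Gamma^j\zeta\in F^j$ for every $j\ge1$. The restriction of $\Gamma^j\zeta$ to $X$ is $z$, so $z\in D^r(X)$.
\end{proof}

\end{document}
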